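# On Verifying Causal Consistency with Few Sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouajjani, Enea, Guerraoui and Hamza proved that it is undecidable whether all executions of a finite-state implementation of a read/write memory are causally consistent. Their proof uses 13 sites, 9 variables and 4 values. It applies to causal consistency (CC), causal memory (CM) and causal convergence (CCv).

We determine, for each of these criteria, exactly which numbers of sites, variables and values make the problem undecidable. For CCv, and also for sequential consistency, two sites and one Boolean variable suffice. For CM, the minimal undecidable cases are two sites with two Boolean variables, and three sites with one. For CC, three sites and one Boolean variable suffice.

All remaining cases are decidable, without any assumption of data independence. In particular, verifying CC for two sites is decidable for any number of variables and values, and it is complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$.

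## 1 Introduction

A causally consistent memory lets its sites see updates in different orders, provided that no site sees an update without those on which it depends. We study the problem of verifying that every execution of an implementation has this property.

Bouajjani, Enea, Guerraoui and Hamza [6] showed that the problem is undecidable even when the executions form a regular language. When the specification is part of the input, their proof needs only two sites. For the read/write memory, it needs 13 sites, 9 variables and 4 values [6, Theorem 2]. They recover decidability of CC for a class of data independent implementations. This leaves open whether small systems can be verified without that assumption.

We answer the question for all parameters. It is trivial with one site or one value, so we exclude these cases.

**Theorem 1.** *Fix $k\ge2$ sites, $m\ge1$ variables and $d\ge2$ values. The problem of verifying a regular implementation of the read/write memory is classified as follows.*

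| | $k=2,\ m=1$ | $k=2,\ m\ge2$ | $k\ge3$ |
|---|---|---|---|
| CC | decidable | decidable | undecidable |
| CM | decidable | undecidable | undecidable |
| CCv, sequential consistency | undecidable | undecidable | undecidable |

*The undecidable cases are $\Pi^0_1$-complete.*

Thus the three variants of causal consistency have three different decidability frontiers.

The main obstacle to undecidability with few sites is that implementations are prefix-closed. A reduction must compare operations that lie arbitrarily far apart, while keeping every unfinished or ill-formed execution consistent. The construction of [6] relies on auxiliary sites that supply spare writes and compare lengths. We have no room for such sites. Instead, we store a counter in the *set of possible explanations* of an execution. We do this once, for a problem on words, and then give three short encodings of that problem.

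For decidability, we show that a consistent execution on two sites has a least causal order. This order can be maintained with two queues, and the resulting observer is monotone for a well-quasi-order.

In summary, we prove:

- Undecidability, for three sites and one Boolean variable, of every criterion between sequential consistency and CC (Section 3.3).
- Undecidability for two sites of CCv with one Boolean variable, and of CM with two (Sections 3.4 and 3.5).
- Decidability and $\mathbf F_{\omega^\omega}$-completeness of CC for two sites (Sections 4.1–4.3).
- Decidability of CM for two sites and one variable (Section 4.4).

## 2 Notations

We write $u\sqsubseteq v$ when the word $u$ is a subsequence of $v$. The expression $[\varphi]$ is $1$ if $\varphi$ holds and $0$ otherwise.

### 2.1 Executions and Implementations

An *operation* is a write $\mathtt{wr}(x,v)$ or a read $\mathtt{rd}(x)\triangleright v$, performed by a site. Its *value* $v$ lies in $\{0,\dots,d-1\}$. With a single variable, we abbreviate these operations to $W_v$ and $R_v$.

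An *execution* is a finite sequence of operations. Its *program order* $\mathsf{PO}$ orders the operations of each site as they occur. As in [6], an *implementation* is a prefix-closed set of executions. It is *regular* if it is given by a finite automaton. *Verifying* a criterion means deciding whether all executions of a given regular implementation satisfy it.

### 2.2 Consistency Criteria

A sequence of operations *explains* one of its reads $\mathtt{rd}(x)\triangleright v$ if the last preceding write on $x$ has value $v$, or if there is no such write and $v=0$. A sequence is *serial* if it explains all its reads.

A *causal order* is a strict partial order $co\supseteq\mathsf{PO}$. The *past* of an operation $o$ is $\{o' : o'\le_{co}o\}$. We use the definitions of [6], specialized to the read/write memory; see also [2, 15]. An execution is:

- **CC** if, for some causal order, each read is explained by some linear extension of its past;
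- **CM** if, for some causal order, the past of each operation $o$ has a linear extension explaining all reads $r\le_{\mathsf{PO}}o$;
- **CCv** if, for some causal order $co$ and some total order $arb\supseteq co$, each read is explained by its past listed in the order $arb$;
- **SC** (sequentially consistent) if some linear extension of $\mathsf{PO}$ is serial.

SC implies CM and CCv, and each of these implies CC.

**Lemma 1.**

1. *A causal order witnesses CC if and only if the following holds for each read $\mathtt{rd}(x)\triangleright v$: among the writes on $x$ in its past, some maximal one has value $v$, or there are none and $v=0$.*
2. *If only one site reads, CM implies SC.*
3. *If there is only one variable, CCv implies SC.*

*Proof.* (1) The last write on $x$ in a linear extension is maximal among the writes on $x$. Conversely, a maximal write $w$ can be made the last one by listing first all operations that are not above or equal to $w$.

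(2) Take the linear extension associated with the last operation of the reading site, and append the remaining writes in program order.

(3) Let $\lambda(o)$ be the $arb$-last write in the past of $o$, or $-\infty$ if there is none. Then $\lambda$ is nondecreasing along $\mathsf{PO}$, and $\lambda(w)=w$ for every write $w$. Sort the operations by $\lambda$, breaking ties by $arb$. The result extends $\mathsf{PO}$. The last write before a read $r$ is $\lambda(r)$, if there is one, so the result is serial. ∎

## 3 Undecidability of Verifying Causal Consistency

We first prove that a problem on words is undecidable. We then reduce it to the three minimal undecidable cases of Theorem 1.

### 3.1 The Stretching Problem

Let $B$ be a finite alphabet. A *pattern letter* is either a set $T\subseteq B$ or the set $\Diamond=B\cup B^2$. A *domino* is a pair $(a,\beta)$, where $a$ is a pattern letter and $\beta\in a$. There are three types of dominoes:

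- a *filter*, if $a\subseteq B$;
- an *up*, if $a=\Diamond$ and $|\beta|=2$;
- a *down*, if $a=\Diamond$ and $|\beta|=1$.

A sequence $w=(a_1,\beta_1)(a_2,\beta_2)\cdots$ has the *pattern* $\pi=a_1a_2\cdots$, read as a product of languages, and the *text* $\tau=\beta_1\beta_2\cdots$. We always have $\tau\in\pi$.

**Definition 1.** The sequence $w$ is *stretchable* if $\tau\in\pi B$.

**Example 1.** Over $B=\{1,2,3\}$, the sequence $(\Diamond,12)$ is stretchable. The sequence $(\Diamond,12)(\{3\},3)$ is not.

**Lemma 2.** *Given a deterministic Turing machine $M$, one can construct an alphabet $B$ and a regular set $K$ of domino sequences such that $M$ halts on the empty input if and only if some sequence in $K$ is not stretchable.*

*Proof.* **Computations.** Assume that the initial state of $M$ is not halting. Represent a configuration as a word of tape cells, one of which also carries the state. Let $\Lambda$ be the set of words $(r_1,s_1)\cdots(r_z,s_z)$ whose two tracks have the form

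$$
r_1\cdots r_z=\bot^{|C_0|+1}A_1\#\cdots A_j\#,\qquad
s_1\cdots s_z=C_0\#\,C_1\#\cdots C_j\#.
$$

Here $j\ge1$, the configuration $C_0$ is initial, and $C_j$ is halting. For $i\ge1$, the configuration $C_i$ is the successor of $A_i$ and has the same length. The language $\Lambda$ is regular.

Put $s_t=\bot$ for $t\le0$. For $D\ge0$, call a word of $\Lambda$ *$D$-valid* if $r_t=s_{t-D}$ for all $1\le t\le z$. In a $D$-valid word, the occurrences of $\bot$ force $D=|C_0|+1$, and then $A_i=C_{i-1}$ for all $i$. Hence $M$ halts. Conversely, if $M$ halts, there is a $D$-valid word for every sufficiently large $D$.

**Lags.** Given a domino sequence, let $L_t=|\beta_1\cdots\beta_t|$. An integer $\ell$ is a *lag* after $t$ dominoes if the prefix of $\tau$ of length $L_t-\ell$ belongs to $a_1\cdots a_t$. Initially the only lag is $0$. The sequence is stretchable exactly when $1$ is a lag at the end.

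An up turns a lag $\ell$ into $\ell$ or $\ell+1$. A down turns it into $\ell$ or $\ell-1$. If the $t$-th domino is a filter $(T,b)$, it keeps $\ell$ exactly when the text letter at position $L_t-\ell$ belongs to $T$. We say that $\ell$ *sees* this letter.

In our sequences, all ups precede all downs. A negative lag therefore never becomes nonnegative again. We track only the set $S$ of nonnegative lags.

**Rounds.** Sequences are built from *rounds*, each with a text of exactly 32 letters. A round consists of eight filters with $T=B$, then a *body*, and then further filters with $T=B$ until its text has 32 letters. Only the body affects $S$.

There are six kinds of round, and Compare rounds have two parameters $r,s$.

| Kind | Body |
|---|---|
| Idle | empty |
| Start | six ups, then a filter keeping $\ell\equiv0$ or $6\pmod{32}$ |
| Grow | up, $\gamma_1$, up, $\gamma_2$, up, $\gamma_3$, up, $\gamma_4$ |
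| Compare$(r,s)$ | down, $\chi_r$, down, a filter keeping the even lags |
| Shrink | down, $\sigma_1$, down, $\sigma_2$, down, $\sigma_3$, down, $\sigma_4$ |
| End | three downs |

A text letter records the kind of its round, its index in $\{1,\dots,32\}$, and a *symbol*. The symbol is $s$ in Compare$(r,s)$ and $\bot$ in all other rounds. This defines $B$.

Consider a filter in the body of round number $\rho$, and put

$$
Z=\{32h : h\ge0,\ \text{round }\rho-h\text{ has the same kind as round }\rho\}.
$$

Note that $0\in Z$. The index of the letter seen by $\ell$ determines $\ell\bmod32$. The filter's own letter has an index between 10 and 21. Hence, for $-2\le c\le3$, a lag $32h+c$ sees a letter of round $\rho-h$. For such $c$, the letter seen thus determines whether $\ell-c\in Z$.

Each of the following conditions is therefore expressed by a fixed subset of $B$:

- $\gamma_i$ keeps $\ell$ when $\ell\equiv i\pmod2$, or $\ell\in Z$, or $\ell+2\in Z$. As an exception, $\gamma_3$ rejects $\ell$ when $\ell-1\in Z$.
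- $\sigma_i$ keeps $\ell$ when $\ell\equiv i\pmod2$, or $\ell\in Z$, or $\ell-2\in Z$. As an exception, $\sigma_1$ rejects $\ell$ when $\ell-3\in Z$.
- $\chi_r$ keeps $\ell$ when $\ell$ is even, or when $\ell\equiv1\pmod4$ and $\ell$ sees a symbol other than $r$.

All other lags are rejected. Every filter keeps the lag $0$, so it contains its own letter and is indeed a domino. The two exceptions concern only odd lags.

Let $K$ be the regular set of all sequences in

$$
\text{Start}\ (\text{Idle}+\text{Grow})^*\ \text{Compare}(r_1,s_1)\cdots\text{Compare}(r_z,s_z)\ (\text{Idle}+\text{Shrink})^*\ \text{End}
$$

with $(r_1,s_1)\cdots(r_z,s_z)\in\Lambda$. Define

$$
\begin{aligned}
F_N&=\{0,4,\dots,4(N-1)\}\cup\{4N+2\}&&(N\ge1),\\
G_N&=\{0,4,\dots,4N\}\cup\{4N+2\}&&(N\ge0).
\end{aligned}
$$

Intuitively, both sets represent a counter with value $N$. The additional lag $4N$ in $G_N$ records an error in the computation. After Start, we have $S=F_1$.

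A Compare round preserves all even lags. Its filter $\chi_r$ has index 10, so there the lag $4N+1$ sees a letter that lies

$$
D(N)=\lfloor(4N+23)/32\rfloor
$$

rounds earlier. This gives the following property.

$(*)$ In the $t$-th Compare round, the lag $4N+2$ produces the lag $4N$ if and only if $r_t\ne s_{t-D(N)}$. No other new lag arises from $F_N$.

**If $M$ does not halt.** Take any sequence of $K$.

In a Grow round, an even lag $\ell$ can move through $\ell+1,\dots,\ell+4$ unless $\ell+2\in Z$. It can stay in place if $\ell\in Z$ or $\ell+2\in Z$. Thus all multiples of 4 can move, the lag $0$ can also stay, and $4N+2$ can either move or stay. If $S\supseteq F_N$ before the round, then $S\supseteq F_{N+1}$ or $S\supseteq F_N$ after it.

So $S\supseteq F_N$ for some $N\ge1$ when the Compare rounds begin. No word is $D(N)$-valid. By $(*)$, we have $S\supseteq G_N$ when they end.

In a Shrink round, an even lag $\ell\ge4$ can move to $\ell-4$ unless $\ell-4\in Z$. A lag can stay if $\ell\in Z$ or $\ell-2\in Z$. Suppose that $S\supseteq G_N$ with $N\ge1$. Each lag $4j$ with $j<N$ is present after the round: it stays if $4j\in Z$, and otherwise it is reached from $4j+4$. Also, $4N+2$ moves to $4N-2$. Hence $S\supseteq G_{N-1}$ afterwards. If $N=0$, both lags of $G_0=\{0,2\}$ can stay.

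Before End, the set $S$ therefore contains $2$ or $4$. The three downs produce the lag $1$, and the sequence is stretchable.

**If $M$ halts.** Choose $N\ge1$ and a $D(N)$-valid word. Consider

$$
\text{Start}\ (\text{Idle}^N\,\text{Grow})^{N-1}\ \text{Compare}(r_1,s_1)\cdots\text{Compare}(r_z,s_z)\ (\text{Idle}^N\,\text{Shrink})^{N-1}\ \text{End}.
$$

There are $4N+2$ ups, so no lag exceeds $4N+2$. In Grow and Shrink rounds, the nonzero elements of $Z$ are at least $32(N+1)$. The filters thus act as if $Z=\{0\}$.

A Grow round started from $F_j$ has $S=\{0\}\cup(F_j+i)$ after $\gamma_i$. Indeed, the lag $1$ created by the second or fourth up has the wrong parity, and the one created by the third up is rejected by the exception. The round ends with $F_{j+1}$.

By $(*)$, the Compare rounds leave $F_N$ unchanged.

Consider a Shrink round started from $F_j$ with $j\ge2$. The lag $4$ disappears, since $\sigma_1$ rejects both $3$ and $4$. The other positive lags are at least $8$, and parity forces them to decrease at each of the four downs. The round ends with $F_{j-1}$.

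Before End, we have $S=F_1=\{0,6\}$. Afterwards $S=\{0,3,4,5,6\}$, so the sequence is not stretchable. ∎

### 3.2 From Dominoes to Implementations

An *encoding* assigns to each domino $\delta$ a serial execution $E(\delta)$ that leaves every variable at $0$. It also fixes a final execution $f=f_1f_2$ such that:

- $f_1$ contains only writes, and $f_2$ is performed by a single site;
- either $f_2$ contains only reads, or no other site ever reads.

For $w=\delta_1\cdots\delta_t$, put $e_w=E(\delta_1)\cdots E(\delta_t)f$.

**Lemma 3.** *Let $X$ be a criterion implied by SC. Suppose that for each $B$ one can construct an encoding, with fixed numbers of sites, variables and values, such that:*

1. *if $w$ is stretchable, then $e_w$ is SC;*
2. *if $e_w$ satisfies $X$, then $w$ is stretchable.*

*Then verifying $X$ with these parameters is $\Pi^0_1$-hard.*

*Proof.* Take $K$ from Lemma 2. The set $\mathcal I$ of all prefixes of the executions $e_w$, for $w\in K$, is a regular implementation. If $M$ halts, some $e_w$ violates $X$.

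If $M$ does not halt, every $e_w$ is SC, and it remains to check its prefixes. A prefix containing no operation of $f_2$ is itself serial. Any other prefix is obtained by deleting a suffix of $f_2$. Delete the same operations from a serial interleaving of $e_w$. These operations are all reads, or they come after every remaining read. In both cases the result is serial. ∎

From now on $B=\{1,\dots,n\}$. We describe each encoding by giving the operations of each site. In each case, the interleaving constructed for condition 1 can also be built from the match $\beta\in a$ of a single domino $\delta=(a,\beta)$. This interleaving is $E(\delta)$.

### 3.3 Three Sites and One Boolean Variable

**Theorem 2.** *Let $X$ be any criterion that is implied by SC and implies CC. Verifying $X$ is $\Pi^0_1$-hard for three sites and one Boolean variable.*

*Proof.* Two sites $q_1,q_2$ only write. The third site $p$ *demands* a bit $v$ by performing $W_{1-v}R_v$. Writing before a read, so that the read needs a fresh source, is a device from [6]. For $T\subseteq\{1,\dots,n+1\}$, define the *block*

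$$
\mathrm{blk}(T)=\prod_{i=1}^{n+2}1\,0^{\,2i^2+[i\notin T]}.
$$

For a domino $(a,\beta)$:

- $q_1$ writes the bits of $\mathrm{blk}(\{b\})$ for each letter $b$ of $\beta$;
- $q_2$ writes $\mathrm{blk}(\{n+1\})$ if the domino is a down;
- $p$ demands $\mathrm{blk}(a)$ if $a\subseteq B$, and $\mathrm{blk}(B)\,\mathrm{blk}(B\cup\{n+1\})$ if $a=\Diamond$.

In $f$, site $q_2$ writes $\mathrm{blk}(\{n+1\})$, and then $p$ demands $\mathrm{blk}(B)$. In total, as many blocks are written as are demanded.

An *assignment* is a bijection from demanded blocks to written blocks that respects the order of each writer and sends each $\mathrm{blk}(T)$ to some $\mathrm{blk}(\{b\})$ with $b\in T$. Only the second block of a $\Diamond$ can be sent to $q_2$. An assignment therefore describes a match of $\tau$ with $\pi B$. Conversely, a match gives an assignment: by the count above, it leaves exactly the right number of blocks for $q_2$.

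*Condition 1.* If $b\in T$, then $\mathrm{blk}(T)\sqsubseteq\mathrm{blk}(\{b\})$. So an assignment gives each demanded bit its own write, in the order of each writer. For each demand of a bit $v$, schedule $W_{1-v}$, then the pending writes of the chosen writer up to that write, and then $R_v$. The result is serial.

*Condition 2.* Suppose that $e_w$ is CC. By Lemma 1, each read has a *source*, that is, a write of the same value that is maximal in its past. The source is not on $p$, since the latest write of $p$ has the other value.

Once a write has served as a source, it and its $\mathsf{PO}$-predecessors lie causally before the write that opens the next demand. They cannot be sources again. Hence the sources on each writer are strictly increasing.

The numbers of demanded and written ones are equal, so every written $1$ is a source. Consequently, a demanded $0$ can come from a writer only if it lies in the run of zeros following the last $1$ taken from that writer.

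We now obtain an assignment, by induction on the demanded blocks. Assume that, when $p$ starts $\mathrm{blk}(T)$, both writers are at block boundaries with no zeros left over. Suppose that the first $i+j$ ones of this block include $i\ge1$ from $q_1$ and $j\ge1$ from $q_2$. Then the number of zeros available for the next run is at most

$$
2i^2+2j^2+2<2(i+j)^2,
$$

which is too few. So the whole block comes from a single written block $\mathrm{blk}(\{b\})$. Comparing the $b$-th runs of zeros gives $b\in T$. The last runs of the two blocks have equal length, so no zeros are left over. This completes the induction, and $w$ is stretchable. ∎

### 3.4 Two Sites and One Boolean Variable

**Theorem 3.** *Verifying CCv, and verifying SC, are $\Pi^0_1$-hard for two sites and one Boolean variable.*

*Proof.* For $b\in B$ and $T\subseteq B$, put

$$
c(b)=10\,1^b\,0\,1^{n+1-b},\qquad
s(T)=10\Big(\prod_{i=1}^n1\,0^{[i\in T]}\Big)10,\qquad
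s(\Diamond)=(10)^{2n+4}.
$$

Extend $c$ to words. Each of $c(b)$ and $s(T)$ has $n+2$ ones, and $s(\Diamond)$ has twice as many. It follows that, for every nonempty word $\beta$ and every pattern letter $a$,

$$
c(\beta)\sqsubseteq s(a)\iff\beta\in a.\tag{1}
$$

Each site alternates *supplies*, which are sequences of writes, with *walls*, which begin with $R_1R_0$.

- For each text letter $b$, site $p$ performs a wall and then the supply $W_1W_0$. The wall reads the bits of $c(b)$, with one $W_0$ inserted between any two consecutive reads of $1$.
- For each pattern letter $a$, site $q$ performs a supply writing the bits of $s(a)$, and then the wall $R_1R_0$.

The execution $f$ consists of the operations of $q$ for the additional pattern letter $B$. Write $\pi B=a_1\cdots a_z$. By Lemma 1, it suffices to prove that $e_w$ is SC if and only if $\tau\in a_1\cdots a_z$.

*Condition 1.* Let $\tau=u_1\cdots u_z$ with $u_t\in a_t$. For each $t$, use (1) to interleave the operations of $p$ for $u_t$ with the $t$-th supply of $q$, placing each read immediately after a write of its value. Then interleave the last $W_1W_0$ of this part of $p$ with the $t$-th wall of $q$. The result is serial.

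*Condition 2.* Fix a serial interleaving. Each read differs in value from its $\mathsf{PO}$-predecessor, or from $0$ if it has none. So it is immediately preceded by an operation of the other site with the same value. That operation is a write: if it were a read, it would in turn be immediately preceded by the $\mathsf{PO}$-predecessor of our read, with the same value. We say that this write *serves* the read.

Two reads that are consecutive on one site are served by writes with no read between them on the other site. Indeed, such a read would have no write to serve it. Inside a wall, any two writes are separated by a read. So the two opening reads of a wall are served by a single supply.

This supply serves the whole wall. Otherwise, the two reads that follow the supply would take place during the wall. They would then be served by writes inside a wall, which we have just excluded.

A supply of $p$ has only one $W_1$, so it serves at most one wall. Let the $t$-th wall of $q$ be served by supply number $j_t$ of $p$. Then $0=j_0<j_1<\dots<j_z$. Moreover $j_z=|\tau|$, since a later wall of $p$ would follow all operations of $q$.

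Walls $j_{t-1}+1,\dots,j_t$ of $p$ take place after the first $t-1$ walls of $q$ and before the $t$-th. They are therefore all served by the $t$-th supply of $q$. By (1), the corresponding factor of $\tau$ belongs to $a_t$. ∎

### 3.5 Two Sites and Two Boolean Variables

**Theorem 4.** *Verifying CM is $\Pi^0_1$-hard for two sites and two Boolean variables.*

*Proof.* Site $q$ performs only the writes $X=\mathtt{wr}(x,1)$ and $Y=\mathtt{wr}(y,1)$. Site $p$ performs *phases*

$$
P_x(i)=\big(\mathtt{rd}(x)\triangleright1\ \cdot\ \mathtt{wr}(x,0)\big)^i\ \cdot\ \mathtt{wr}(x,0)\ \cdot\ \mathtt{rd}(y)\triangleright0,
$$

and $P_y(i)$, defined by exchanging $x$ and $y$.

We claim that, when $p$ performs $P_x(i_1)P_y(i_2)P_x(i_3)\cdots$, the execution is SC if and only if the word of $q$ has a prefix in

$$
X^{i_1}X^*\,Y^{i_2}Y^*\,X^{i_3}X^*\cdots.\tag{2}
$$

To see this, cut a serial interleaving after the last write of each phase. The piece ending in $P_x(i)$ contains no $Y$, because that phase goes on to read $0$ from $y$ without writing $y$. The piece contains at least $i$ writes $X$, because $x$ changes from $0$ to $1$ at least $i$ times in it. The argument for $P_y(i)$ is symmetric.

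Conversely, take a factorization as in (2). In $P_x(i)$, schedule one $X$ before each read of $1$, and the other letters of the factor before the last write. Treat $P_y(i)$ symmetrically. Both variables are $0$ after each phase, and the unused writes of $q$ go at the end. This proves the claim.

Define $\langle i\rangle=P_x(i)P_y(1)$ for $i\ge1$, and $\langle0\rangle=P_x(0)P_y(0)$. Site $q$ encodes the text and site $p$ encodes the pattern, using the codes

$$
\begin{aligned}
\mathrm{code}(b)&=X^3Y\prod_{i=1}^nX^{1+[i\ne b]}Y,\\
\mathrm{code}(T)&=\langle3\rangle\prod_{i=1}^n\big\langle1+[i\notin T]\big\rangle,\\
\mathrm{code}(\Diamond)&=\mathrm{code}(B)\,\langle0\rangle^{n+1}.
\end{aligned}
$$

In $f$, site $q$ writes the end marker $X^4Y$, and then $p$ performs $\mathrm{code}(B)\langle4\rangle$.

The word of $q$ is a sequence of *units* $X^jY$. During a match with (2), the *current* unit is the one containing the first unmatched letter. For $i\ge1$, the item $\langle i\rangle$ requires $j\ge i$ and consumes the rest of the current unit. The item $\langle0\rangle$ advances by at most one unit, and it can consume either nothing or one whole unit.

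The final item $\langle4\rangle$ must be matched with the end marker. Each item $\langle3\rangle$ must thus be matched with the first unit of some $\mathrm{code}(b)$. It follows that $\mathrm{code}(T)$ advances over exactly one text letter $b$, which is possible if and only if $b\in T$. Each $\langle0\rangle^{n+1}$ is followed by $\langle3\rangle$, so it advances over zero or one text letter, and both choices are available.

Hence $e_w$ is SC if and only if $\tau\in\pi B$. Only $p$ reads, so Lemmas 1 and 3 conclude the proof. ∎

## 4 Decidability for Two Sites

Throughout this section there are two sites. When one is called $p$, the other is called $q$.

### 4.1 The Least Causal Order

Call a causal order *valid* if it witnesses CC. The past of an operation $o$ of $p$ consists of the operations of $p$ up to $o$, together with a prefix of the operations of $q$. We call this prefix the *view* of $o$.

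The *greedy order* $g(e)$ is built one operation at a time. When $o$ is appended, the order on the earlier operations is kept, and $o$ becomes a maximal element. It receives the shortest view that contains the view of its $\mathsf{PO}$-predecessor and, if $o$ is a read, satisfies the condition of Lemma 1(1). If no such view exists, the construction fails.

**Lemma 4.** *The order $g(e)$ is defined if and only if all prefixes of $e$ are CC.*

*Proof.* If $g(e)$ is defined, its restrictions are valid for the prefixes of $e$.

For the converse, we prove by induction that $g(e)$ is defined and is contained in every valid order of $e$. Assume this for $e$, and let $co$ be valid for $e\cdot o$. Put

$$
co'=(co\cap g(e))\cup\{(a,o):a<_{co}o\}.
$$

This is a causal order. We check that it is valid.

The operation $o$ has the same past in $co'$ as in $co$. For a read in $e$, its views under $co$ and $g(e)$ are prefixes of the same sequence, so one contains the other. Its past in $co'$ is therefore its past in one of these two valid orders. In both cases, passing to $co'$ keeps the past and only removes order constraints. Maximal writes remain maximal, so $co'$ is valid by Lemma 1.

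Since $o$ is maximal in $co'$, the restriction of $co'$ to $e$ is valid. It is contained in $g(e)$, so by induction it equals $g(e)$. The view of $o$ in $co'$ is thus a candidate in the greedy construction. Hence $g(e\cdot o)$ is defined, and $g(e\cdot o)\subseteq co'\subseteq co$. ∎

### 4.2 A Monotone Observer

We now describe the information needed to continue the greedy construction. Let $w_1,\dots,w_z$ be the writes of $q$ so far. Let $w_1,\dots,w_c$ be those in the view of the last operation of $p$, with $c=0$ if $p$ has no operation.

The *window* of $p$ has one *entry* for each $j=c,\dots,z$. An entry records what $p$ could read after extending its view to $w_j$.

For a variable $x$, let $a$ be the last write of $p$ on $x$. If there is none, let $a$ be a fictitious write of $0$ that precedes all operations. Let $b$ be the last write on $x$ among $w_1,\dots,w_j$, if any. Entry $j$ consists of:

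- a *label*, which is the variable of $w_j$ if $j>c$, and $\bot$ if $j=c$;
- for each $x$, a field $\mathrm{own}(x)$, which is $\bot$ if $b$ exists and $a<_{g(e)}b$, and the value of $a$ otherwise;
- for each $x$, a field $\mathrm{other}(x)$, which is $\bot$ if $b$ is absent or $b<_{g(e)}a$, and the value of $b$ otherwise.

By Lemma 1, the values that $p$ can read from $x$ with this view are exactly those in the two fields.

Initially, each window has a single entry, with label $\bot$, all own fields $0$, and all other fields $\bot$. The windows then evolve by the following rules.

**Site $p$ reads $v$ from $x$.** Find the first entry of its window with $v\in\{\mathrm{own}(x),\mathrm{other}(x)\}$. Delete all earlier entries and set the label of this entry to $\bot$. If there is no such entry, *fail*.

**Site $p$ writes $v$ on $x$.**

1. Append to the window of $q$ a copy of its last entry, with label $x$ and $\mathrm{other}(x)=v$. If no entry in the window of $p$ has label $x$, also set $\mathrm{own}(x)=\bot$ in the new entry.
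2. In the window of $p$, set $\mathrm{own}(x)=v$ in every entry. Set $\mathrm{other}(x)=\bot$ in every entry that has no label $x$ at or before it.

The read rule is the greedy choice of a view. Write rule 1 is correct because the last write of $q$ on $x$ is causally before the new write exactly when the window of $p$ has no label $x$. Otherwise, that write of $q$ is before no write of $p$, and its value is still in the copied field. Write rule 2 is correct because the new write is before no other write, and among the writes of $q$ it is after exactly $w_1,\dots,w_c$.

These rules define a deterministic observer, whose *configuration* is the pair of windows. By Lemma 4, it fails on $e$ if and only if some prefix of $e$ is not CC.

Order the entries componentwise, with $\bot$ below everything and distinct variables or values incomparable. For windows $U,U'$, write $U\preceq U'$ if there is a strictly increasing map $h$ from positions of $U$ to positions of $U'$ such that $U_i\le U'_{h(i)}$ for all $i$, and $h$ sends the last position to the last position. Order configurations windowwise.

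**Lemma 5.** *Let $C\preceq C'$. If an operation does not fail in $C$, it does not fail in $C'$, and the resulting configurations are again related by $\preceq$.*

*Proof.* Suppose that a read selects entry $i$ in $C$. Entry $h(i)$ of $C'$ offers the same value, so the read selects some entry $i'\le h(i)$ in $C'$. Restrict $h$ to the remaining entries. The only one that can be sent to $i'$ is $i$, and its label has also been set to $\bot$. So the restriction is still an embedding.

For a write, note that $h$ preserves labels other than $\bot$. If rule 1 sets $\mathrm{own}(x)$ to $\bot$ in $C'$, it does so in $C$ as well. The old last entries are related, so we can extend $h$ by matching the new last entries. If rule 2 leaves $\mathrm{other}(x)$ unchanged in entry $i$ of $C$, there is a label $x$ at or before $i$. There is then one at or before $h(i)$, so this field is also unchanged in $C'$. ∎

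### 4.3 Complexity of Verifying CC

We use two known results. We refer to [16] for the class $\mathbf F_{\omega^\omega}$.

**(A)** Call a sequence of words $u_0,u_1,\dots$ *bad* if $u_i\not\sqsubseteq u_j$ whenever $i<j$. Over an alphabet of size $\alpha\ge2$, a bad sequence with $|u_i|<i+c$ has length at most $h_{\omega^{\omega^{\alpha-1}}}((\alpha-1)c)$. Here $(h_\beta)_\beta$ is the length hierarchy of computable functions built on $h(x)=x(x+1)$ [17]. When $\alpha$ and $c$ are elementary in the input size, an exhaustive search up to this length gives membership in $\mathbf F_{\omega^\omega}$ [16].

**(B)** Control-state reachability in lossy channel systems with one initially empty channel is $\mathbf F_{\omega^\omega}$-hard [9, 16]. Explicitly, the input is a finite automaton over sends $!c$ and receives $?c$, with $c$ in a finite alphabet $\Sigma$. The question is whether it accepts a word whose receives can be mapped, strictly increasingly, to earlier sends of the same letters.

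**Theorem 5.** *Verifying CC for two sites, with the variables and values given as part of the input, is $\mathbf F_{\omega^\omega}$-complete. Hardness holds for Boolean variables.*

*Proof. Upper bound.* Since the implementation $\mathcal I$ is prefix-closed, it violates CC exactly when the observer fails on one of its executions. Take a shortest such execution $e$, and an accepting run on $e$.

Let $s_i$ be the automaton state and $C_i$ the observer configuration after $i<|e|$ operations. There are no $i<j$ with $s_i=s_j$ and $C_i\preceq C_j$. Otherwise, deleting operations $i+1,\dots,j$ would give a shorter execution of $\mathcal I$. The remaining suffix fails from $C_j$, so by Lemma 5 it would also fail from $C_i$.

Write $(s_i,C_i)$ as a word $u_i$, consisting of the state followed by the two windows. Tag each entry with its site and with whether it is last in its window. Then $u_i\sqsubseteq u_j$ implies $s_i=s_j$ and $C_i\preceq C_j$, so the sequence $(u_i)$ is bad. The alphabet has exponential size, and $|u_i|\le i+3$. By (A), it suffices to run the observer on all executions up to the stated length.

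*Lower bound.* Take an instance of (B), reverse its automaton, and exchange sends with receives. The question becomes whether some accepted word is *good*, meaning that its sends can be mapped strictly increasingly to later receives of the same letters.

Run a word on a queue as follows. The action $!c$ appends $c$. The action $?c$ removes the head if it is $c$, and otherwise does nothing. This matches each send with the earliest possible receive. So a word is good exactly when it takes the empty queue to the empty queue.

Now start instead with a queue containing a new letter $\#$. Add a loop $!\#\,?\#$ at each state of the automaton, and append $?\#$ to each accepted word. The queue contains a $\#$ until the last action. If that action empties the queue, the original word is good.

Conversely, given a good word, take the loop whenever $\#$ is at the head of a queue containing other letters. This simulates the original queue, and the last action empties it. So the instance is positive exactly when the queue becomes empty along some accepted word.

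We simulate this queue with Boolean variables $x_c$, for $c\in\Sigma\cup\{\#,\star\}$, where $\star$ is a new letter. Site $q$ performs all writes and site $p$ performs all reads:

$$
\begin{aligned}
\text{initially:}\quad&\mathtt{wr}(x_\#,1)\cdot\mathtt{rd}(x_\#)\triangleright1\cdot\mathtt{wr}(x_\star,1)\cdot\mathtt{wr}(x_\#,0),\\
!c:\quad&\mathtt{wr}(x_c,1)\cdot\mathtt{wr}(x_\star,0)\cdot\mathtt{wr}(x_\star,1)\cdot\mathtt{wr}(x_c,0),\\
?c:\quad&\mathtt{rd}(x_c)\triangleright0\cdot\mathtt{rd}(x_\star)\triangleright0.
\end{aligned}
$$

Since $p$ never writes, each entry of its window offers exactly one value for each variable. Identify an entry with the set of letters whose variable is $1$. A nonempty queue $c_1\cdots c_j$ is represented by the window

$$
\{c_1\},\{c_1,\star\},\{\star\},\{\star,c_2\},\{c_2\},\dots,\{c_j\},\{c_j,\star\},\{\star\}.
$$

The initial operations establish this representation, and those for $!c$ maintain it. If $c\ne c_1$, both reads for $?c$ select the first entry. If $c=c_1$, they advance to $\{\star\}$ and then to $\{c_2\}$, and the second read fails exactly when $j=1$.

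Thus the observer fails exactly when the queue becomes empty. The prefixes of the encoded words form a regular implementation, which violates CC if and only if the instance is positive. The class $\mathbf F_{\omega^\omega}$ is closed under complement, so hardness follows. ∎

### 4.4 Causal Memory with One Variable

**Theorem 6.** *Verifying CM is decidable for two sites and one variable.*

*Proof.* Call a read *changing* if its value differs from that of its $\mathsf{PO}$-predecessor, or from $0$ if it has none. We claim that all prefixes of $e$ are CM if and only if the following holds.

$(\dagger)$ In every prefix of $e$, the values of the changing reads of each site form a subsequence of the values written by the other site.

Suppose that a prefix is CM, and take the linear extension associated with the last operation of $p$. Each changing read of $p$ is explained by a write of $q$ placed after all earlier operations of $p$. These writes are distinct and in order, which gives $(\dagger)$.

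Conversely, assume $(\dagger)$. Let $r_1,r_2,\dots$ be the changing reads of $p$, and let $w_1,w_2,\dots$ be the writes of $q$ given by the leftmost embedding. By $(\dagger)$, each $w_i$ occurs before $r_i$ in $e$. So $\mathsf{PO}$ and the pairs $(w_i,r_i)$, taken for both sites, generate a causal order $co$.

The view of an operation $o$ of $p$ ends at $w_j$, where $r_j$ is the last changing read up to $o$. It is empty if there is no such read. List the operations of $p$ up to $o$. For each $i\le j$, insert immediately before $r_i$ the operations of $q$ up to $w_i$ that are not yet listed.

This list extends $co$. Each operation of $p$ follows its view. Moreover, an operation of $p$ that is causally before an operation inserted at $r_i$ is causally before $r_i$, so it precedes the inserted segment.

The list explains each changing read of $p$. Every other read of $p$ comes first or immediately follows its $\mathsf{PO}$-predecessor, so it is explained too. Hence $e$ is CM, and the same argument applies to its prefixes. This proves the claim.

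An observer for $(\dagger)$ stores the last value of each site, and a queue of values for each site. A write appends its value to the queue of the other site. A changing read deletes its own site's queue up to and including the first occurrence of its value, and fails if there is none.

Order these configurations by equality on the last values and by $\sqsubseteq$ on the queues. Both updates then have the property stated in Lemma 5. The upper-bound argument of Theorem 5 applies unchanged. ∎

*Proof of Theorem 1.* Theorems 5 and 6 give the decidable entries. An implementation need not use all available sites, variables or values, so Theorems 2–4 give $\Pi^0_1$-hardness of all other entries. Membership in $\Pi^0_1$ holds because consistency of a single execution is decidable. ∎

## 5 Related Work

The closest work is [6], from which we take the model and the three criteria. Theorems 2–4 reduce the parameters of its undecidability theorem to the minimum. Theorem 5 contrasts with its result that CC is undecidable on two sites for arbitrary regular specifications.

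Alur, McMillan and Peled [3] proved that verifying sequential consistency is undecidable. Bingham, Condon and Hu [5] pointed out that this proof uses languages that are not prefix-closed, and Bingham [4] extended undecidability to prefix-closed ones. Theorem 3 obtains it for the smallest nontrivial memory.

Abdulla et al. [1] give algorithms for verifying release/acquire consistency of implementations described by register machines. Like the positive results of [6], these restrict how an implementation handles data. Our decidability results restrict the number of sites instead. Verifying client programs that run on a weakly consistent memory is a different problem; see [10, 13] for recent results.

Chakraborty et al. [8] show that testing a single execution is NP-hard with bounded numbers of threads, variables and values. Govind et al. [12] obtain a polynomial algorithm when each variable has a single writer, by computing a least reads-from relation. Lemma 4 is an analogous minimality property for two sites that may write the same variables.

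The termination argument in Theorem 5 is the standard one for well-structured transition systems [11]. The queue in its lower bound is a channel with insertion errors [7]. Passing from lossy channels to such channels by reversal is also a known technique [14].

## 6 Conclusion

We have located the decidability frontier of CC, CM and CCv for every number of sites, variables and values. One shared bit makes verification undecidable on three sites for all three criteria. On two sites the criteria separate: CCv is always undecidable, CM is decidable only for one variable, and CC is always decidable.

The complexity of CC on two sites is settled when the variables are part of the input. We have not determined the exact complexity of the decidable cases for a fixed number of variables.
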